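\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\DeclareMathOperator{\crit}{crit}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\mm}{\mathfrak{m}}

\title{Multiplication on resolutions of ideals with linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a DGA structure on the minimal resolution of every
polymatroidal ideal and of every monomial ideal of regularity two. We
then show that linear quotients do not suffice in general: in every
degree $d\geq 3$ there is a squarefree monomial ideal with linear
quotients whose minimal resolution has no DGA structure. There is also
a non-monomial ideal of quadrics with a linear resolution that has none.
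\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=k[x_1,\dots,x_n]$ is a polynomial ring over an arbitrary
field. Sk\"oldberg~\cite{S1} proved that the minimal free resolution of
$S/I$ is a differential graded algebra (DGA) when $I$ is matroidal, and
gave a new proof of Peeva's theorem~\cite{Pe} for stable ideals. The
same conclusion has since been obtained for restricted powers of the
maximal ideal~\cite{Va}, and for the edge ideals of cointerval
graphs~\cite{S2}, threshold graphs~\cite{GMMP} and split
graphs~\cite{BDSW}. All these ideals have linear quotients, whereas the
ideals without minimal DGA resolutions found by Avramov~\cite{Av} and
Katth\"an~\cite{Ka} do not. One is led to ask whether linear quotients,
or a linear resolution, always force a DGA structure. We show that they
do not, and we find exactly the degrees in which a linear resolution
does.

We begin with two existence results. Theorem~\ref{thm:greedy} gives a
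DGA structure, with a closed formula for the product, for a class of
ideals that we call greedy. Besides the stable and matroidal ideals
of~\cite{S1}, this class contains the squarefree stable ideals and all
polymatroidal ideals. Theorem~\ref{thm:quadratic} gives a DGA structure
for every monomial ideal of regularity at most two, and so for the edge
ideal of every graph with chordal complement. This includes the three
families of graphs above.

In the last section we see that neither hypothesis of
Theorem~\ref{thm:quadratic} can be dropped. Theorem~\ref{thm:counter}
exhibits squarefree ideals with linear quotients in every degree
$d\geq3$, and an ideal of quadrics with a linear resolution and just one
non-monomial generator, whose minimal resolutions carry no associative
product satisfying the Leibniz rule. The product is not assumed to be
commutative, or to respect any internal grading. We end with an example
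in seven variables for the multigraded version of the problem.

\section{Greedy ideals}

By a \emph{DGA structure} on a free resolution $F$ with $F_0=S$ we mean
an associative $S$-bilinear product with identity $1\in F_0$ and
$F_iF_j\subseteq F_{i+j}$, which satisfies the Leibniz rule and is
graded commutative, with $a^2=0$ when the homological degree $|a|$ is
odd. It is \emph{multigraded} if it respects the $\mathbb{N}^n$-grading.
We put $\mm=(x_1,\dots,x_n)$ and $F_+=\bigoplus_{i>0}F_i$.

Let $I$ be a proper monomial ideal. The word \emph{generator} will mean
minimal monomial generator. The ideal has \emph{linear quotients} with
respect to a total order $\prec$ on the generators if, for each
generator $u$,
\[
(v\mid v\prec u):u=(x_t\mid t\in\crit(u))
\]
for some set $\crit(u)\subseteq\{1,\dots,n\}$. For a monomial $m\in I$,
let $g(m)$ be the first generator that divides $m$. A generator $u$
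dividing $m$ differs from $g(m)$ precisely when $m/u$ lies in the colon
ideal above. Thus
\begin{equation}\label{eq:decomp}
g(m)=u\iff x_t\nmid m/u\ \text{ for all } t\in\crit(u).
\end{equation}
We write $m_{\leq t}$ for the monomial obtained from $m$ by setting
$x_i=1$ for $i>t$.

\begin{Def}
A monomial ideal $I$ with linear quotients is \emph{greedy} if
$t\notin\crit(g(m))$ whenever $u$ is a generator, $t\notin\crit(u)$, and
$m\in I$ is a monomial divisible by $u_{\leq t}$.
\end{Def}

In particular, a greedy ideal satisfies
\begin{equation}\label{eq:monotone}
\crit(g(m))\subseteq\crit(u)\qquad\text{whenever } u\mid m .
\end{equation}
Such ideals are called crit-monotone in~\cite{S1}, and are said to have
a regular decomposition function in~\cite{HT}. We do not know whether
\eqref{eq:monotone} alone implies the existence of a DGA structure.

An ideal generated by monomials of one degree is \emph{polymatroidal} if
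their exponent vectors are the bases of a discrete
polymatroid~\cite{HH}. Calling a monomial \emph{independent} when it
divides a generator, this means that the following augmentation property
holds: if $p$ and $q$ are independent and $\deg p<\deg q$, then $x_ip$
is independent for some $i$ with $\deg_{x_i}p<\deg_{x_i}q$. The
matroidal ideals are the squarefree polymatroidal ideals.

\begin{Lem}\label{lem:classes}
Stable, squarefree stable and polymatroidal ideals are greedy.
\end{Lem}

\begin{proof}
Let $\max u$ be the largest index of a variable dividing $u$. With the
usual order on the generators, a stable ideal has linear quotients with
$\crit(u)=\{t\mid t<\max u\}$, and a squarefree stable ideal has linear
quotients with $\crit(u)=\{t\mid t<\max u,\ x_t\nmid u\}$;
see~\cite{EK,AHH,HT}. Let $t\notin\crit(u)$ and $u_{\leq t}\mid m\in I$.
If $t\geq\max u$, then $m_{\leq t}\in I$. The generator
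$v=g(m_{\leq t})$ has $\crit(v)\subseteq\{1,\dots,t-1\}$, so $g(m)=v$
by~\eqref{eq:decomp}, and $t\notin\crit(g(m))$. If $t<\max u$, then we
are in the squarefree case and $x_t\mid u$. Hence $x_t$ divides $g(m)$
or $m/g(m)$, and either possibility gives $t\notin\crit(g(m))$.

Now let $I$ be polymatroidal, and put $v\prec u$ when
$v>_{\mathrm{lex}}u$. We claim that $I$ has linear quotients with
\[
\crit(u)=\{t\mid x_tu_{\leq t}\text{ is independent}\}.
\]
If $v\prec u$ and the exponents of $u$ and $v$ first differ at $t$, then
$x_tu_{\leq t}$ divides $v$, and $x_t$ divides $v/\gcd(u,v)$.
Conversely, if $x_tu_{\leq t}$ is independent, then augmenting it
repeatedly from $u$ produces a generator $x_tu/x_j$ with $j>t$, and this
precedes $u$. The claim follows.

Suppose that $u_{\leq t}\mid m\in I$ and that $t\in\crit(v)$, where
$v=g(m)$. We must show that $t\in\crit(u)$. Among the independent
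divisors of $m_{\leq t}$, the monomial $v_{\leq t}$ has the largest
degree. Otherwise augmentation would give an $i\leq t$ such that
$x_iv_{\leq t}$ is an independent divisor of $m$. Then $i\in\crit(v)$
and $x_i\mid m/v$, contrary to~\eqref{eq:decomp}.

Augment $u_{\leq t}$ from $v_{\leq t}$ to an independent divisor $p$ of
$m_{\leq t}$ of this largest degree. Then augment $p$ from
$x_tv_{\leq t}$, obtaining an independent monomial $x_ip$. If $i\neq t$,
then $x_ip$ divides $m_{\leq t}$, which is impossible. So $x_tp$ is
independent, and therefore so is its divisor $x_tu_{\leq t}$.
\end{proof}

\section{The minimal resolution}

The minimal resolution of an ideal satisfying~\eqref{eq:monotone} was
found by Herzog and Takayama~\cite{HT}, and in~\cite{S1} it is extracted
from a two-sided Koszul complex. We will need to know that it is the
quotient of that complex by an ideal. Consider the DGA
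\[
K=S[y_1,\dots,y_n]\otimes_k\textstyle\bigwedge(e_1,\dots,e_n),
\qquad |y_i|=0,\quad |e_i|=1,\quad de_i=y_i-x_i,
\]
in which $y_i$ and $e_i$ have the multidegree of $x_i$. Let
$\eta:K\to S$ be the morphism of $S$-algebras with $\eta(y_i)=x_i$ and
$\eta(e_i)=0$. We write $e_\sigma$ for the product of the $e_i$,
$i\in\sigma$, in increasing order, and $\overline m=y^\alpha$ when
$m=x^\alpha$.

Let $I$ be greedy. Let $E$ be the ideal of $K$ generated by the
$\overline u$, where $u$ runs over the generators of $I$. Let
$N\subseteq E$ be the ideal generated by the elements
\[
e_t\overline u\quad\text{and}\quad (y_t-x_t)\overline u,
\qquad t\notin\crit(u).
\]
Both ideals are closed under $d$, and $\eta(N)=0$. Put $G=E/N$, and let
$e_\sigma g_u$ denote the class of $e_\sigma\overline u$. Finally, with
$s$ denoting a shift by one in homological degree, put
\[
\tilde G=S\oplus sG,\qquad d(sa)=\eta(a)-s(da).
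\]

\begin{Lem}\label{lem:resolution}
The $S$-module $G$ is free on the $e_\sigma g_u$ with
$\sigma\subseteq\crit(u)$. For a monomial $m\in I$, the class of
$e_\sigma\overline m$ is $(m/g(m))\,e_\sigma g_{g(m)}$, and this is zero
unless $\sigma\subseteq\crit(g(m))$. The complex $\tilde G$ is the
minimal free resolution of $S/I$.
\end{Lem}

\begin{proof}
Let $u=g(m)$. By~\eqref{eq:decomp}, no variable of $m/u$ has its index
in $\crit(u)$, so $e_\sigma\overline m\equiv(m/u)e_\sigma\overline u$
modulo $N$. The latter element lies in $N$ if
$\sigma\not\subseteq\crit(u)$. Thus the proposed basis spans $G$.

Take the free $S$-module on symbols $[\sigma,u]$ with
$\sigma\subseteq\crit(u)$, and set $[\sigma,u]=0$ for other $\sigma$.
Define an $S$-linear map $\pi$ from $E$ to this module by
$\pi(e_\sigma\overline m)=(m/g(m))[\sigma,g(m)]$. If $u\mid m$ and
$t\notin\crit(u)$, then $t\notin\crit(g(m))$ by~\eqref{eq:monotone}, and
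hence $g(x_tm)=g(m)$. So $\pi$ kills $e_te_\sigma\overline m$ and
$(y_t-x_t)e_\sigma\overline m$. These elements span $N$, and it follows
that the proposed basis is linearly independent.

For $t\in\sigma\subseteq\crit(u)$, the contribution of $t$ to
$d(e_\sigma g_u)$ is
\[
\pm\Bigl(x_t\,e_{\sigma\smallsetminus t}g_u-
\frac{x_tu}{g(x_tu)}\,e_{\sigma\smallsetminus t}g_{g(x_tu)}\Bigr),
\]
where $g(x_tu)\prec u$. Both coefficients lie in $\mm$, since $x_tu$ is
not a generator. Filter $G$ and $I$ according to the order on the
generators. The subquotient of $G$ belonging to $u$ is, up to sign, the
Koszul complex on the $x_t$ with $t\in\crit(u)$. Through $\eta$ it
resolves $(v\mid v\preceq u)/(v\mid v\prec u)$. By induction along the
filtration, $G$ resolves $I$.
\end{proof}

\section{A contracting homotopy}

As in~\cite{S1}, the product will come from a contracting homotopy. Ours
is defined on $K$ instead of on the minimal resolution, and it is
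$S$-linear. With the convention $\max\emptyset=0$, let
\[
c(e_\sigma y^\alpha)=\sum_{i>\max\sigma}e_ie_\sigma\,
y_1^{\alpha_1}\cdots y_{i-1}^{\alpha_{i-1}}\,
\frac{y_i^{\alpha_i}-x_i^{\alpha_i}}{y_i-x_i}\,
x_{i+1}^{\alpha_{i+1}}\cdots x_n^{\alpha_n}.
\]
Let $C\subseteq K$ be the $S$-span of those $e_\sigma y^\alpha$ for
which $\sigma\neq\emptyset$ and $\alpha_i=0$ for all $i>\max\sigma$.

\begin{Lem}\label{lem:homotopy}
We have $dc+cd=1-\eta$. Moreover $c(K)\subseteq C$, $c(S\oplus C)=0$,
$C\cdot C\subseteq C$, and $cd(z)=z$ for $z\in C$.
\end{Lem}

\begin{proof}
The complex $K$ is the tensor product over $S$ of the complexes
$S[y_i]\oplus S[y_i]e_i$. Let $\eta_i$ be the restriction of $\eta$ to
the $i$th factor, and define $h_i$ on that factor by
\[
h_i(y_i^a)=e_i\frac{y_i^a-x_i^a}{y_i-x_i},\qquad h_i(e_iy_i^a)=0.
\]
Then $dh_i(y_i^a)=y_i^a-x_i^a$ and $h_id(e_iy_i^a)=e_iy_i^a$, so
$dh_i+h_id=1-\eta_i$. With the usual sign rule,
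\[
c=\sum_i1\otimes\dots\otimes1\otimes h_i\otimes
\eta_{i+1}\otimes\dots\otimes\eta_n ,
\]
and the resulting sum for $dc+cd$ telescopes to $1-\eta$. The next three
assertions are immediate from the definitions. The last one follows,
since $c$ and $\eta$ vanish on $C$.
\end{proof}

The following lemma is the only place where we use more
than~\eqref{eq:monotone}.

\begin{Lem}\label{lem:annihilate}
If $I$ is greedy, then $c(N)\cdot E\subseteq N$.
\end{Lem}

\begin{proof}
The set $\mathfrak a=\{z\in K\mid zE\subseteq N\}$ is an ideal which
contains $N$ and is closed under $d$. If $t\notin\crit(u)$, then
$t\notin\crit(g(u_{\leq t}m))$ for every monomial $m\in I$. By
Lemma~\ref{lem:resolution} we therefore have
$e_t\overline{u_{\leq t}}\in\mathfrak a$.

Let $N_0$ be the ideal generated by the $e_t\overline u$ with
$t\notin\crit(u)$, so that $N=N_0+dN_0$. It is spanned by the
$e_\sigma y^\alpha$ with $t\in\sigma$ and $\overline u\mid y^\alpha$ for
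some such pair $t,u$. Every term of $c(e_\sigma y^\alpha)$ has $i>t$,
and so is a multiple of $e_t\overline{u_{\leq t}}$. Thus
$c(N_0)\subseteq\mathfrak a$. For $z\in N_0$ we then also get
$c(dz)=z-dc(z)\in\mathfrak a$.
\end{proof}

\section{DGA structures on resolutions}

We can now treat greedy ideals. Associativity needs no separate
verification, because $\tilde G$ turns out to be a subquotient of a DGA.

\begin{Thm}\label{thm:greedy}
Let $I$ be a greedy ideal, for instance a stable, squarefree stable or
polymatroidal ideal. Then the minimal free resolution $\tilde G$ of
$S/I$ has a multigraded DGA structure. On classes of elements
$a,b\in E$, the product is given by
\begin{equation}\label{eq:product}
sa\star sb=s\bigl((-1)^{|a|}c(a)\,b-a\,c(b)\bigr).
\end{equation}
\end{Thm}

\begin{proof}
Since $E$ is a DG ideal of $K$, the mapping cone $K\oplus sE$ is a DGA
(the trivial extension, see~\cite{HT}), with
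\begin{align*}
d(z+sa)&=dz+a-s(da),\\
(z+sa)(z'+sb)&=zz'+s\bigl((-1)^{|z|}zb+az'\bigr).
\end{align*}
By Lemma~\ref{lem:homotopy}, $P=S\oplus C\oplus sE$ is closed under
multiplication. By the Leibniz rule, $Q=\{p\in P\mid dp\in P\}$ is
therefore a DG subalgebra.

Let $z\in C$ and $a\in E$. If $z+sa\in Q$, then $dz+a\in S\oplus C$, and
applying $c$ gives $z=-c(a)$. Conversely, the element
$\iota(a)=sa-c(a)$ satisfies
\[
d\iota(a)=\eta(a)-\iota(da),
\]
and so it lies in $Q$. Hence $Q=S\oplus\iota(E)$. An element of $Q_+$ is
determined by its component in $sE$, and so
\[
\iota(a)\,\iota(b)=\iota\bigl((-1)^{|a|}c(a)\,b-a\,c(b)\bigr).
\]
If $a\in N$, then $a\,c(b)\in N$ because $N$ is an ideal, and
$c(a)\,b\in N$ by Lemma~\ref{lem:annihilate}. So $\iota(N)$ is a DG
ideal of $Q$. The quotient $Q/\iota(N)$ is the complex $\tilde G$, with
the product~\eqref{eq:product}. All the maps used preserve multidegrees.
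\end{proof}

We turn to quadratic monomial ideals, which we will build up by
adjoining one variable at a time. For a set $W$ of variables, let
$\Lambda(W)$ be the Koszul complex of $S$ on $W$. The existence of the
product in the next lemma is due to Geller, Martin, Mastroeni and
Potts-Rubin~\cite{GMMP}, who obtain it as a twisted idealisation. We
give a different construction, since our induction depends on the two
morphisms in the conclusion.

\begin{Lem}\label{lem:step}
Let $I'$ be a monomial ideal contained in the ideal $L$ generated by a
set $W$ of variables, and let $x$ be a variable which is a
non-zero-divisor on $S/I'$. Suppose that the minimal resolution $A$ of
$S/I'$ is a multigraded DGA, and that $\varphi:A\to B=\Lambda(W)$ is a
morphism of multigraded DGAs over $S$ with
$\varphi(A_+)\subseteq\mm B$. Then the minimal resolution $F$ of
$S/(I'+xL)$ has a multigraded DGA structure for which there are
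morphisms of multigraded DGAs
\[
F\longrightarrow A\otimes_S\Lambda(x)
\qquad\text{and}\qquad F\longrightarrow B .
\]
\end{Lem}

\begin{proof}
Write $\Lambda(x)=S\oplus Se$, with $de=x$. For homogeneous $b\in B_+$,
put $\delta(b)=db$ if $|b|=1$, and $\delta(b)=0$ otherwise. Define
$S$-linear maps into the product DGA $(A\otimes_S\Lambda(x))\times B$ by
\begin{align*}
\alpha(a)&=(a,\varphi(a)), && a\in A,\\
\beta(b)&=(\delta(b)e,xb), && b\in B_+,\\
\gamma(a)&=(ae,0), && a\in A_+ .
\end{align*}
These maps are injective, and the sum $F$ of their images is direct. So
$F$ is free, with $F_0=S$. The map $\alpha$ is a morphism of DGAs, and
for elements of positive degree we have
\begin{gather*}
\alpha(a)\gamma(a')=\gamma(aa'),\qquad
\alpha(a)\beta(b)=\delta(b)\gamma(a)+\beta(\varphi(a)b),\\
\beta(b)\beta(b')=x\beta(bb'),\qquad
\gamma(a)\gamma(a')=\gamma(a)\beta(b)=0 .
\end{gather*}
Furthermore $d\beta(b)=\alpha(x\,db)$ if $|b|=1$, and
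$d\beta(b)=\beta(db)$ if $|b|>1$, while
\[
d\gamma(a)=\gamma(da)+(-1)^{|a|}\bigl(x\alpha(a)-\beta(\varphi(a))\bigr),
\]
the term $\gamma(da)$ being omitted when $|a|=1$. Thus $F$ is a DG
subalgebra with $dF\subseteq\mm F$, and the two projections are the
required morphisms.

It remains to compute the homology. The complex $F/\alpha(A)$ has the
subcomplex $\beta(B_+)$, whose only homology is $L$ in degree $1$. The
quotient by this subcomplex is a shift of $A_+$, whose only homology is
$I'$ in degree $2$. The connecting map is the inclusion $I'\to L$, so
the only homology of $F/\alpha(A)$ is $L/I'$, in degree $1$. The
connecting map from $L/I'$ to $\HH_0(A)=S/I'$ is multiplication by $x$,
which is injective. Hence $F$ resolves $S/(I'+xL)$.
\end{proof}

\begin{Thm}\label{thm:quadratic}
Let $I$ be a monomial ideal of regularity at most two, for instance a
quadratic monomial ideal with a linear resolution. Then the minimal free
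resolution of $S/I$ has a multigraded DGA structure.
\end{Thm}

\begin{proof}
Variables among the generators of $I$ only contribute a Koszul complex
as a tensor factor, so we may assume that $I$ is generated by quadrics.
The minimal resolution of $S/I$ is obtained from that of the
polarisation of $I$ by factoring out a regular sequence of differences
of variables, and this carries a multigraded DGA structure along. So we
may assume that $I=I(\Gamma)$ is the edge ideal of a graph $\Gamma$ on a
set of variables. By Fr\"oberg's theorem~\cite{Fr}, the complement of
$\Gamma$ is chordal.

We prove a stronger statement by induction on the number of vertices:
\emph{the minimal resolution $F$ of $S/I(\Gamma)$ has a multigraded DGA
structure such that, for every vertex cover $W$ of $\Gamma$, there is a
morphism of multigraded DGAs $F\to\Lambda(W)$.} If there are no
vertices, take $F=S$.

Otherwise, by Dirac's theorem~\cite{Di}, there is a vertex $x$ whose
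neighbours in the complement of $\Gamma$ form a clique there. This says
that the set $W_0$ of neighbours of $x$ in $\Gamma$ is a vertex cover of
$\Gamma-x$. The induction hypothesis gives a DGA structure on the
minimal resolution $A$ of $S/I(\Gamma-x)$, and a morphism
$\varphi:A\to\Lambda(W_0)$. For $i>0$, the module $A_i$ is generated in
degrees greater than $i$, and $\Lambda(W_0)_i$ is generated in degree
$i$. So $\varphi(A_+)\subseteq\mm\Lambda(W_0)$. As
$I(\Gamma)=I(\Gamma-x)+x(W_0)$, Lemma~\ref{lem:step} gives a DGA
structure on $F$.

Let $W$ be a vertex cover of $\Gamma$. If $x\in W$, then
$W\smallsetminus x$ covers $\Gamma-x$, and we use the composite
\[
F\longrightarrow A\otimes_S\Lambda(x)\longrightarrow
\Lambda(W\smallsetminus x)\otimes_S\Lambda(x)=\Lambda(W).
\]
If $x\notin W$, then $W\supseteq W_0$, and we use
$F\to\Lambda(W_0)\subseteq\Lambda(W)$.
\end{proof}

\section{Resolutions without DGA structures}

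In this section, a \emph{DG algebra} is associative and satisfies the
Leibniz rule, but need not be commutative or carry an internal grading.
Going back to Avramov~\cite{Av}, non-trivial Massey products in Koszul
homology have been used to rule out minimal DGA resolutions. That test
is of no use for an ideal with a linear resolution, where these products
vanish for degree reasons. We will instead set one variable equal to
$1$. The resolution then ceases to be minimal, and we show that it has
too few trivial summands to account for the Massey products that appear.

Let $D$ be a DG algebra over $k$ with homology $\HH$, and let
$\lambda,\mu,\nu\in\HH_1$ satisfy $\lambda\mu=0=\mu\nu$. Choose
representing cycles $\tilde\lambda,\tilde\mu,\tilde\nu$, and elements
$f,f'\in D_3$ with $df=\tilde\lambda\tilde\mu$ and
$df'=\tilde\mu\tilde\nu$. The \emph{Massey product}
$\langle\lambda,\mu,\nu\rangle$ is the class of the cycle
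$f\tilde\nu+\tilde\lambda f'$ in $\HH_4/(\lambda\HH_3+\HH_3\nu)$. It is
independent of the choices, and is preserved by quasi-isomorphisms of DG
algebras~\cite{Ma}. Let $\rho(D)$ be the rank of $d:D_3\to D_2$.

\begin{Lem}\label{lem:rank}
Fix $\lambda_1,\dots,\lambda_r,\nu_1,\dots,\nu_r\in\HH_1$. The images in
\[
\HH_4\Big/\Bigl(\sum_i\lambda_i\HH_3+\sum_m\HH_3\nu_m\Bigr)
\]
of all the Massey products $\langle\lambda_i,\mu,\nu_m\rangle$ that are
defined span a space of dimension at most $2r\rho(D)$.
\end{Lem}

\begin{proof}
Choose a subspace $Y\subseteq D_3$ that $d$ maps isomorphically onto
$d(D_3)$. We can always take $f$ and $f'$ in $Y$. All the products then
have representatives in $\sum_mY\tilde\nu_m+\sum_i\tilde\lambda_iY$,
which has dimension at most $2r\dim Y$.
\end{proof}

For $r\geq1$, let $S_0$ be the polynomial ring in the variables $p$, $q$
and $a_i,b_i,u_i,v_i$, $1\leq i\leq r$. Let $A,B,U,V$ be the ideals
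generated by these four families of variables, and put
\[
L=A+B+U+V,\qquad J=AB+p(A+U+V)+q(B+U+V).
\]
Note that $pqL\subseteq J$. The ideal $J$ is modelled on Avramov's
example~\cite{Av}, the edge ideal of the path $u,p,a,b,q,v$: we have
added the edges $pv$ and $qu$, and replaced four of the vertices by $r$
copies each.

\begin{Lem}\label{lem:massey}
Let $T$ be obtained from $S_0$ by adjoining variables (possibly none),
and let $J'\subseteq T$ be a monomial ideal containing the same
squarefree monomials of $S_0$ as $J$. If a free resolution $P$ of $T/J'$
with $P_0=T$ is a DG algebra over $T$, then
$\rho(P\otimes_Tk)\geq r^3/2$.
\end{Lem}

\begin{proof}
Let $\Lambda$ be the Koszul complex on all the variables of $T$, with
$de_x=x$, and put $\Lambda'=(T/J')\otimes_T\Lambda$. The maps
\begin{equation}\label{eq:zigzag}
P\otimes_Tk\longleftarrow P\otimes_T\Lambda\longrightarrow\Lambda'
\end{equation}
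are quasi-isomorphisms of DG algebras, so we can compute Massey products
in $\Lambda'$. Consider the classes
\[
\lambda_i=[p\,e_{u_i}],\qquad \mu_{jl}=[a_je_{b_l}],\qquad
\nu_m=[q\,e_{v_m}].
\]
Fix $i,j,l,m$ and drop them from the notation. Since $pa$, $qb$ and $qv$
lie in $J$, we have
\[
(pe_u)(ae_b)=0,\qquad (ae_b)(qe_v)=d(q\,e_ae_be_v).
\]
Thus $\langle\lambda,\mu,\nu\rangle$ is represented by
$pq\,e_ue_ae_be_v$, which has the squarefree multidegree
$\sigma=\{p,q,a,b,u,v\}$.

For a set $\tau$ of variables of $S_0$, let $\Delta_\tau$ be the
simplicial complex of subsets $\theta\subseteq\tau$ whose product
$x_\theta$ is not in $J$. The part of $\Lambda'$ of multidegree $\tau$
has the basis $x_\theta e_{\tau\smallsetminus\theta}$,
$\theta\in\Delta_\tau$. Up to signs it is the augmented cochain complex
of $\Delta_\tau$, which gives Hochster's formula~\cite{Ho}
\[
\HH_h(\Lambda')_\tau\cong\tilde\HH^{|\tau|-h-1}(\Delta_\tau;k).
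\]
The edges of $\Delta_\sigma$ are $pq$, $pb$, $qa$, $au$, $av$, $bu$,
$bv$ and $uv$. Our representative corresponds, up to sign, to the
cochain dual to the edge $pq$. It takes a non-zero value on the closed
path $p,q,a,u,b,p$, so it is not a coboundary.

The subspace $\sum_i\lambda_i\HH_3+\sum_m\HH_3\nu_m$ is multigraded. Its
part of multidegree $\sigma$ is
\[
\lambda\cdot(\HH_3)_{\{q,a,b,v\}}+(\HH_3)_{\{p,a,b,u\}}\cdot\nu .
\]
This is zero, because $\Delta_{\{q,a,b,v\}}$ and $\Delta_{\{p,a,b,u\}}$
are connected: they are the paths $q,a,v,b$ and $p,b,u,a$. So each of
the $r^4$ products $\langle\lambda_i,\mu_{jl},\nu_m\rangle$ is non-zero
modulo that subspace. They have distinct multidegrees, and are therefore
linearly independent. Lemma~\ref{lem:rank} now gives
$r^4\leq2r\rho(P\otimes_Tk)$.
\end{proof}

To bound $\rho$ from above we use the following result of Herzog and
Takayama \cite[Lemma~1.5]{HT}. If a monomial ideal is generated in one
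degree and has linear quotients, then it has a linear resolution.
Moreover, the module $F_h$, $h\geq1$, in the minimal resolution of the
quotient ring has one basis element of multidegree
$m\prod_{t\in\sigma}x_t$ for each generator $m$ and each
$\sigma\subseteq\crit(m)$ with $|\sigma|=h-1$.

\begin{Thm}\label{thm:counter}
Let $k$ be any field.
\begin{enumerate}
\item For $r\geq16$, the ideal
\[
I_1=pqL+wJ\subseteq S_0[w]
\]
is generated by squarefree cubic monomials and has linear quotients,
and the minimal free resolution of $S_0[w]/I_1$ is not a DG algebra.
\item For $r\geq20$, the ideal of quadrics
\[
I_2=J+(p^2,\,q^2,\,pq-wz)+z(z,p,q)+zL\subseteq S_0[w,z]
\]
has a linear resolution, and the minimal free resolution of
$S_0[w,z]/I_2$ is not a DG algebra.
\end{enumerate}
\end{Thm}

\begin{proof}
In either case, let $F$ be the minimal resolution and suppose that it is
a DG algebra. As $w-1$ is a non-zero-divisor on every graded module,
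$P=F/(w-1)F$ is a DG algebra resolving the ring obtained by setting
$w=1$. Let $D$ be the result of setting all the remaining variables in
$P$ equal to zero. Once $F$ is known to be linear, the differential
$D_3\to D_2$ is given by the coefficients of $w$ in the matrix of
$F_3\to F_2$.

(1) List the generators of $I_1$ in four blocks:
\[
pqL,\qquad wp(A+U+V),\qquad wq(B+U+V),\qquad wAB,
\]
ordering each block lexicographically. Within a block, the colon ideal
of a generator by its predecessors is generated by variables. The
preceding blocks contribute the ideal $(q)$ for a generator in the
second block, $(p)$ for one in the third, and $(p,q)$ for one in the
fourth. For the fourth block, note that $wpa_j$ and $wqb_l$ precede
$wa_jb_l$, and that every generator in the first three blocks is
divisible by $p$ or $q$. So $I_1$ has linear quotients.

The basis elements of $F$ have squarefree multidegrees. An entry of the
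differential that involves $w$ therefore leads to a basis element whose
multidegree does not involve $w$. In $F_2$ such elements come only from
the first block, and there are $\binom{4r}{2}$ of them. Hence
$\rho(D)\leq2r(4r-1)$, which is less than $r^3/2$ for $r\geq16$. But
$pqL\subseteq J$, so $P$ resolves $S_0/J$. This contradicts
Lemma~\ref{lem:massey}.

(2) Choose a term order with $pq>wz$. Let $m$ be one of the monomial
generators of $I_2$. If $m$ is not coprime to $pq$, then $m=px$ or
$m=qx$ for a variable $x\neq w$, and the S-polynomial of $m$ and $pq-wz$
is $\pm wzx$, a multiple of the generator $zx$. Thus the given
generators form a Gr\"obner basis, and the initial ideal is
\[
I_0=z(z,p,q)+zL+(p,q)^2+J.
\]
Its generators do not involve $w$, so $w$ is a non-zero-divisor modulo
$I_2$. Since $I_2+(w)=I_0+(w)$, the complex $F/wF$ is the minimal
resolution of $S_0[z]/I_0$.

List the generators of $I_0$ in the blocks
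\[
z\bigl((z,p,q)+L\bigr),\quad p\bigl((p,q)+A+U+V\bigr),\quad
q\bigl((q)+B+U+V\bigr),\quad AB,
\]
each ordered lexicographically. As before, the colon ideals within a
block are generated by variables. The preceding blocks contribute $(z)$,
$(z,p)$ and $(z,p,q)$ for generators in the second, third and fourth
block respectively. So $I_0$ has linear quotients, and $F$ is linear.

Give $z$ weight $1$, give $w$ weight $-1$, and give the other variables
weight $0$. Then $I_2$ is homogeneous for the weight, and we choose
homogeneous bases in $F$. The weights of the basis elements can be read
off from $F/wF$: they are the exponents of $z$ in the multidegrees, and
so are non-negative. An entry of the differential that involves $w$
leads from a basis element of weight $j$ to one of weight $j+1$. Hence
$\rho(D)$ is at most the number of basis elements of positive weight in
$F_2$. The first block gives $\binom{4r+3}{2}$ of these, and each of the
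$r^2+6r+3$ other generators gives one. Thus
\[
\rho(D)\leq\binom{4r+3}{2}+r^2+6r+3=9r^2+16r+6,
\]
which is less than $r^3/2$ for $r\geq20$.

On the other hand, put $z'=z-pq$, so that $S_0[z]=S_0[z']$ and the
variables generate the same maximal ideal in both descriptions. The
ideal $J+(p^2,q^2)$ contains $pq\bigl((p,q)+L\bigr)$. Setting $w=1$
therefore turns $I_2$ into the monomial ideal $J+(p^2,q^2,z')$ of
$S_0[z']$, and we again contradict Lemma~\ref{lem:massey}.
\end{proof}

\begin{Cor}
Let $d\geq1$, and let the number of variables be arbitrary. The minimal
resolution of $S/I$ has a DGA structure for every monomial ideal $I$
with a $d$-linear resolution if and only if $d\leq2$. It has one for
every homogeneous ideal $I$ with a $d$-linear resolution if and only if
$d=1$. For each $d\geq3$, there is a counterexample which is squarefree
and has linear quotients.
\end{Cor}

\begin{proof}
For $d=1$ the resolution is a Koszul complex, and for $d=2$ we have
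Theorems~\ref{thm:quadratic} and~\ref{thm:counter}(2). For $d\geq3$,
multiply $I_1$ by $d-3$ new variables. The colon ideals are unchanged.
A DGA structure for the resulting ideal would give one for $I_1$ on
setting the new variables equal to $1$.
\end{proof}

The large values of $r$ are only needed to exclude products that ignore
the multigrading, as our final example shows.

\begin{Ex}
For $r=1$, the ideal $I_1$ is
\[
pq(a,b,u,v)+w(ab,\,pa,\,pu,\,pv,\,qb,\,qu,\,qv),
\]
with eleven generators in seven variables, and it has linear quotients.
Suppose that its minimal resolution were a multigraded DGA. Then the
algebra $D$ in the proof of Theorem~\ref{thm:counter} and the
maps~\eqref{eq:zigzag} would be graded by the multidegree in the six
variables other than $w$. We saw that the boundaries in $D_2$ lie in the
span of the basis elements coming from the block $pqL$, and these have
multidegrees divisible by $pq$.

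Choose homogeneous cycles $\tilde\lambda,\tilde\mu,\tilde\nu$ in $D$, of
multidegrees $pu$, $ab$ and $qv$. The products $\tilde\lambda\tilde\mu$
and $\tilde\mu\tilde\nu$ are boundaries, and neither has a multidegree
divisible by $pq$, so both are zero. We may thus take $f=f'=0$, which
gives $\langle\lambda,\mu,\nu\rangle=0$. In the proof of
Lemma~\ref{lem:massey} this product was found to be non-zero. Hence the
minimal resolution has no multigraded DGA structure.
\end{Ex}

\end{document}
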